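\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\PB{\overline{B}}
\def\PP{\overline{P}}
\def\M{\mathcal M}
\def\rN{\mathsf N}
\def\rM{\mathsf M}
\def\rC{\mathsf C}
\def\sm{\setminus}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Closed minimal presentations]{Closed minimal presentations for the planar pure braid group and the pure cactus group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give presentations in closed form, with the least possible numbers of generators and relations, for the planar pure braid group $\PP_n$ and for the pure cactus group on any number of strands. We also show that $\PP_n$ is virtually a right-angled Artin group only for $n\leq 6$, and that the pure cactus group has a classifying space which is minimal in every dimension.
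\end{abstract}

\maketitle

\section{Introduction}

\subsection{Planar braids and cacti}
The \emph{planar braid group}, or \emph{twin group}, $\PB_n$ is generated by involutions $\sigma_1,\ldots,\sigma_{n-1}$, where $\sigma_i$ and $\sigma_j$ commute if $|i-j|>1$. The \emph{cactus group} is generated by involutions $s_{p,q}$, $1\leq p<q\leq n$. These commute when their intervals are disjoint, and $s_{p,q}s_{m,r}=s_{p+q-r,p+q-m}s_{p,q}$ when $[m,r]\subset[p,q]$. Both groups map onto $S_n$: the generator $\sigma_i$ exchanges $i$ and $i+1$, and $s_{p,q}$ reverses $[p,q]$. The kernels are the \emph{planar pure braid group} $\PP_n$ and the \emph{pure cactus group} $\Gamma_{n+1}$.

Mostovoy \cite[Theorem~2]{Mo} found a minimal presentation for $\PP_n$ whose relations are the output of a recursive procedure. He left open the problems of putting the relations in closed form and of finding a presentation for $\Gamma_{n+1}$ with the least number of generators. We solve both. For the pure cactus group our relations are also minimal in number and given in closed form.

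Positive integers are called \emph{letters}, and $[n]=\{1,\ldots,n\}$. Disjoint unions of sets and letters are written by juxtaposition, so that $ABc=A\sqcup B\sqcup\{c\}$. We write $A_{>c}$ for $\{a\in A: a>c\}$, and similarly $A_{\leq c}$. The symbols $\prod^\nearrow$ and $\prod^\searrow$ denote products in increasing and decreasing order of the index. Paths are composed from left to right, and ${}^gh=ghg^{-1}$.

\subsection{Crossing types}
Following \cite{Mo}, a \emph{crossing type} is an ordered partition $(I_1,I_2,I_3)$ of $[n]$ with $|I_2|=2$. It is \emph{essential} if some letter of $I_3$ exceeds $\max I_2$. We denote it by $\langle I_1|ab\rangle$, where $I_2=\{a<b\}$. In group words, non-essential types are read as $1$.

A \emph{double crossing type} is an ordered partition $J=(J_1,\ldots,J_5)$ of $[n]$ with $|J_2|=|J_4|=2$. It determines the crossing types $J_{[1]}=(J_1,J_2,J_3J_4J_5)$ and $J_{[2]}=(J_1J_2J_3,J_4,J_5)$. It is \emph{essential} if $J_{[2]}$ is essential and some letter of $J_3$ exceeds $\max J_2$. By Baryshnikov's theorem \cite{B,DT}, the first and second Betti numbers of $\PP_n$ count the essential crossing types and the essential double crossing types, respectively.

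Call $J$ \emph{admissible} if $J_{[2]}$ is essential and some letter of $J_1$ is less than $\min J_2$. Applying the order-reversing involution of $J_1J_2J_3$ and exchanging the first and third blocks gives a bijection between essential and admissible double crossing types.

\subsection{A presentation for $\PP_n$}
For a set $P$ and a letter $c\notin P$ put
$$t(P,c)=\prod^{\nearrow}_{p\in P,\ p<c}\langle P_{>p}|pc\rangle .$$

\begin{thm}\label{twin}
The group $\PP_n$ is generated by the essential crossing types, with one defining relation
$$[u_J\,J_{[1]}\,v_J^{-1},\,J_{[2]}]=1$$
for each admissible $J$. Here, writing $J_2=\{a<b\}$,
$$u_J^{-1}=t(J_1,a)\,t(J_1a,b)\,z_J,\qquad v_J^{-1}=t(J_1,b)\,t(J_1b,a)\,z_J,\qquad
z_J=\prod^{\searrow}_{c\in J_3}t\bigl(J_1J_2(J_3)_{>c},\,c\bigr).$$
The numbers of generators and relations are minimal. After an explicit change of generators, every relation has length at most $4n-10$.
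\end{thm}

The proof combines the spanning tree used in \cite{Mo} with its mirror image. The idea of sorting from both ends is already present in the work of Guba and Sapir on diagram groups \cite[Section~6]{GS}, which applies to $\PP_n$ by an observation of Genevois and Farley; see \cite{Fa}.

For $n\leq 6$ the group $\PP_n$ is a right-angled Artin group \cite{MRM}. For no larger $n$ can the relations be simplified to commutators of generators.

\begin{thm}\label{massey}
For $n\geq 7$, every subgroup of finite index in $\PP_n$ has a non-vanishing triple Massey product of rational classes of degree one. In particular, no such subgroup is an Artin group, right-angled or not.
\end{thm}

Genevois \cite{G2} proved by other means that $\PP_n$ is not virtually a right-angled Artin group for $n=7$ and $n\geq 11$. Theorem~\ref{massey} includes the remaining cases $n=8,9,10$. Massey products for configurations without triple points in $\mathbb R^d$, $d\geq2$, were found by Gonz\'alez and Le\'on-Medina \cite{GL}.

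\subsection{A presentation for $\Gamma_{n+1}$}
For a finite set of letters $X$, let $F(X)$ be the free group on the symbols $x_U$ with $U\subseteq X$ and $|U|\geq3$. Set $x_U=1$ for $|U|<3$. For disjoint sets $A,C$ and any letter $b$ put
$$g_b(C,A)=\prod^{\nearrow}_{c\in C,\ c<b}x_{(AC)_{\leq c}\,b}\;x_{C_{\leq c}\,b}^{-1},\qquad
f_b(A,C)=g_b(A,C)^{-1}\,g_b(C,A).$$
Only the letters of $A$ and $C$ that are less than $b$ matter here, and $f_b(A,C)=1$ if either set has no such letters. For $Y\subseteq X$ define a substitution $\iota_Y^X\colon F(Y)\to F(X)$ by
$$\iota_Y^X(x_U)=w\,x_U\,w^{-1},\qquad w=\prod^{\searrow}_{b\in Y\sm U,\ b<\max U}f_b(Y,X\sm Y).$$
Finally, for disjoint $A,B,C$ put
$$a(A,B,C)=\Bigl(\prod^{\searrow}_{b\in B}f_b(AB,C)\Bigr)\cdot
\iota_{BC}^{ABC}\Bigl(\prod^{\searrow}_{b\in B}f_b(B,C)\Bigr)^{-1}.$$

\begin{thm}\label{cactus}
Let $X=[n]$. The group $\Gamma_{n+1}$ has a presentation with the generators $x_U$, where $U\subseteq X$ and $|U|\geq 3$, and the following relations.
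\begin{itemize}
\item[(R1)] For disjoint $U,V$ with $|U|,|V|\geq3$ and $\max U>\max V$:
$$[x_U,\ \iota^X_{X\sm U}(x_V)]=1.$$
\item[(R2)] For disjoint $U,V,\{i\}$ with $|U|\geq 3$, $V\neq\emptyset$ and $i>\max V$:
$$\iota^X_{UVi}\bigl([x_U,\ a(V,U,i)\,f_i(U,V)]\bigr)=1.$$
\item[(R3)] For $Y=Apqr$ with $A\neq\emptyset$ and $\max A<p<q<r$:
$$\iota^X_Y\bigl(x_{Aqr}^2\,x_Y^{-1}\,x_{Apr}\,x_{Apq}\bigr)=
\iota^X_Y\bigl(x_{Apq}\,x_{Apr}\,x_Y\,x_{pqr}^{-2}\bigr).$$
\end{itemize}
The numbers of generators and relations are minimal. In particular, $\Gamma_{n+1}$ has rank $2^n-\binom{n+1}{2}-1$.
\end{thm}

For $n=4,5,6,7$ there are $5,16,42,99$ generators and $1,16,127,715$ relations. Minimality persists in higher dimensions, although there we have no closed form for the attaching maps.

\begin{thm}\label{cells}
The group $\Gamma_{n+1}$ has a classifying space with exactly $\dim H_d(\Gamma_{n+1},\Z/2)$ cells of dimension $d$, for every $d$.
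\end{thm}

The lack of a simple presentation for $\Gamma_{n+1}$ was pointed out in \cite{KW,G1}. One-relator presentations for $n=4$ are given in \cite{BCL,HI}. For general $n$, the presentation in \cite[Section~4]{Mo} has factorially many generators. Our generators are loops of the kind whose conjugates were shown in \cite[Section~3]{EHKR} to generate the group. We add one strand at a time, as in Artin's combing of pure braids, and treat the new generators in order of increasing $|U|$.

\section{The Reidemeister--Schreier presentation}

\subsection{Groupoids and spanning trees}
Fix a base vertex and a spanning tree in a connected groupoid given by generators and relations. Let $s(\tau)$ be the path in the tree from $\tau$ to the base vertex. The \emph{value} of a morphism $p\colon\tau\to\tau'$ is the element
$$\val(p)=s(\tau)^{-1}\,p\,s(\tau')$$
of the vertex group. This group is presented by the generators and relations of the groupoid, with the edges of the tree set equal to $1$. This form of the Reidemeister--Schreier method is also the starting point of \cite{Mo}.

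\subsection{The groupoid of planar braids}
Let $K(X)$ be the following square complex. Its vertices are the orderings of $X$, written as words. Its oriented edges are the crossings $(\alpha|pq|\beta)$ from $\alpha pq\beta$ to $\alpha qp\beta$, the reverse edge being $(\alpha|qp|\beta)$. Its squares express that crossings in disjoint positions commute. Then $\PP(X)=\pi_1K(X)$ is isomorphic to $\PP_{|X|}$.

Exchanging the rightmost ascent of each word defines a spanning tree rooted at the decreasing word. The next lemma is contained in \cite{Mo}; we include a short proof.

\begin{lem}\label{rs}
The value $\langle\alpha|pq\rangle$ of $(\alpha|pq|\beta)$ does not depend on the order of $\beta$. These values generate $\PP(X)$, with the defining relations
\begin{itemize}
\item[(i)] $\langle\alpha|pq\rangle=1$ if the type of the crossing is non-essential;
\item[(ii)] $\langle\alpha|qp\rangle=\langle\alpha|pq\rangle^{-1}$;
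\item[(iii)] $\langle\alpha qp\beta|rs\rangle=\langle\alpha|pq\rangle^{-1}\langle\alpha pq\beta|rs\rangle\langle\alpha|pq\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
If $\beta$ is not decreasing, consider the square spanned by $(\alpha|pq|\beta)$ and the rightmost ascent of $\beta$. Two opposite sides lie in the tree, so the other two have the same value. Thus $\beta$ may be sorted. For $p<q$, the edge $(\alpha|pq|\beta)$ lies in the tree exactly when $\beta$ is decreasing and the type is non-essential. So the tree gives (i), and the squares give (iii).
\end{proof}

The generator $\langle A|ab\rangle$ of Theorem~\ref{twin} is $\langle\alpha|ab\rangle$, where $\alpha$ is the decreasing word on $A$. By (iii) and induction on the length of $\alpha$, the essential ones generate $\PP(X)$.

\section{The presentation in terms of crossing types}

\subsection{A second set of generators}
Let $\ell(w)$ be the path that sorts a word $w$ into decreasing order by always exchanging the \emph{leftmost} ascent. Inside a word, a set stands for its decreasing ordering.

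\begin{lem}\label{mirror}
The group $\PP(X)$ is generated by the loops $\ell(AabB)^{-1}\,(A|ab|B)\,\ell(AbaB)$, where $X=AabB$, $a<b$, and some letter of $A$ is less than $a$.
\end{lem}

\begin{proof}
Reading words backwards and applying the order-reversing involution of $X$ is an automorphism of $K(X)$. It preserves decreasing words and takes rightmost ascents to leftmost ones. Hence it takes the generators found after Lemma~\ref{rs} to the stated loops.
\end{proof}

\subsection{Relations}

\begin{proof}[Proof of Theorem~\ref{twin}]
Apply Lemma~\ref{rs} to $[n]$. Let $G_k$ be the group given by the generators $\langle\alpha|pq\rangle$ with $\alpha$ of length at most $k$ and by the relations among them. For $X\subset[n]$ with $|X|=k$, the rule
$$\rho(\alpha|pq|\beta)=\langle\alpha|pq\rangle$$
defines a homomorphism from the fundamental groupoid of $K(X)$ to $G_{k-1}$, because the squares of $K(X)$ go to relations (iii) of $G_{k-1}$.

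In passing from $G_{k-1}$ to $G_k$, non-essential types contribute nothing. An essential type $\langle X|rs\rangle$ with $|X|=k$ contributes a generator $\langle w|rs\rangle$ for each vertex $w$ of $K(X)$, and a relation
$$\langle w'|rs\rangle=\rho(e)^{-1}\langle w|rs\rangle\rho(e)$$
for each edge $e\colon w\to w'$. Eliminate all these generators except $\langle X|rs\rangle$. The remaining relations say that $\langle X|rs\rangle$ commutes with $\rho(\PP(X))$. It suffices to impose this for the loops of Lemma~\ref{mirror}, and these correspond to the admissible $J$ with $J_{[2]}=\langle X|rs\rangle$.

The path $\ell(w)$ inserts the letters of $w=w_1\cdots w_k$ one by one into a decreasing prefix. When $c$ is inserted into $P$, it passes the letters $p<c$ in increasing order, each time with $P_{>p}$ on the left. Therefore
$$\rho(\ell(w))=\prod^{\nearrow}_{1\leq i\leq k}t(\{w_1,\ldots,w_{i-1}\},w_i).$$
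In particular, $\rho(\ell(J_1abJ_3))=u_J^{-1}$ and $\rho(\ell(J_1baJ_3))=v_J^{-1}$. This gives the presentation. It is minimal because the numbers of generators and relations equal the first and second Betti numbers.

To shorten the relations, replace each generator $\langle A|ab\rangle$ with $A=A_{>a}$ by $t(Aa,b)=\langle A|ab\rangle\, t(A,b)$. By induction on $|A|$, this is a change of free basis, and each old generator has length at most $2$ in the new one. If the first factor of $t(P,c)$ is non-essential, so are the others. Hence every $t(P,c)$ is a new generator or is trivial. For admissible $J$, the type $J_{[1]}$ is not replaced and $|J_3|\leq n-6$. The relation therefore has length at most $2(2|J_3|+5)+4\leq 4n-10$.
\end{proof}

\subsection{The groups $\PP_n$ with $n\geq7$}
Recall that a Massey product $\langle\lambda,\mu,\nu\rangle$ of classes of degree one is a coset of $\lambda H^1+H^1\nu$ in $H^2$. It \emph{vanishes} if it contains zero. Artin groups are $1$-formal \cite{KM}, so all such rational products vanish in them.

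\begin{proof}[Proof of Theorem~\ref{massey}]
Orient each edge of $K=K([7])$ as $(\alpha|pq|\beta)$ with $p<q$. We use rational cubical cochains with the usual cup product. Opposite sides of a square have the same crossing type, so a $1$-cochain that depends only on the type is a cocycle.

Let $\lambda$ be the indicator function of the edges $(c|pq|\beta)$, and $\nu$ that of the edges $(\alpha|pq|c)$, where $c$ is a single letter greater than $q$. They are supported on crossings $\sigma_2$ and $\sigma_5$, respectively. Let $h$ be the indicator function of the words that begin with a permutation of $123$ followed by $4$. Then $dh=\mu+\mu'$, with $\mu$ supported on crossings $\sigma_3$ and $\mu'$ on crossings $\sigma_4$. All of $\lambda,\mu,\mu',\nu$ depend only on the type. No square involves both $\sigma_i$ and $\sigma_{i+1}$, so
$$\lambda\mu=0,\qquad \mu\nu=(dh)\nu=d(h\nu).$$
Thus $\langle\lambda,\mu,\nu\rangle$ is represented by $\pm\lambda h\nu$.

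For a permutation $(p,r,q)$ of $(3,4,5)$, consider the words consisting of an ordering of $\{1,2,p\}$, then $r$, then an ordering of $\{q,6,7\}$. They span a torus $Z_{prq}$, the product of a left and a right hexagon. Orient the left hexagon so that $\lambda$ takes the value $1$ on it, and the right one so that $\nu$ does. Put
$$Z=\sum\operatorname{sign}(p,r,q)\,Z_{prq}.$$
The function $h$ is $1$ on $Z_{345}$ and $0$ on the other tori, so $(\lambda h\nu)(Z)=1$.

For any cocycle $\xi$, the number $(\lambda\xi)(Z_{prq})$ is the value of $\xi$ on the right hexagon. It depends only on $q$, since reordering the first four letters moves this hexagon by a free homotopy. Hence $(\lambda\xi)(Z)=0$. Similarly, $(\xi\nu)(Z_{prq})$ depends only on $p$, and $(\xi\nu)(Z)=0$. So the Massey product does not vanish in $K$. The map $H^i(\PP_7)\to H^i(K)$ is bijective for $i=1$ and injective for $i=2$. Hence the product is defined and non-vanishing in $\PP_7$.

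Deleting strands retracts $\PP_n$ onto $\PP_7$, so the product does not vanish in $\PP_n$ either. Let $\omega$ represent it, and suppose that $\omega=\lambda\xi+\eta\nu$ in a subgroup of index $k$. The transfer gives $k\omega=\lambda\operatorname{tr}(\xi)+\operatorname{tr}(\eta)\nu$ in $\PP_n$, a contradiction.
\end{proof}

\section{The presentation for the pure cactus group}

\subsection{The groupoid of trees}
Let $\M(X)$ be the moduli space of real stable curves of genus zero with marked points $X\cup\{\infty\}$; it is a point if $|X|\leq2$. We use the following facts \cite{Dev,DJS,HK}. The space $\M(X)$ is aspherical, and its fundamental group $\Gamma(X)$ is isomorphic to $\Gamma_{|X|+1}$. It is a regular cell complex. Its cells are the rooted trees with leaf set $X$ in which every node has at least two children, ordered up to reversal. A closed cell is a product of associahedra, one of dimension $r-2$ for each node with $r$ children. Faces are obtained by bracketing consecutive children.

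A \emph{branch} is a leaf, or a node with all its descendants. We often name a branch by its leaf set. The vertices of $\M(X)$ are the binary trees, which we write as commutative non-associative products. The oriented edges are the \emph{moves}
$$(\alpha\beta)\gamma\longrightarrow\alpha(\beta\gamma)$$
applied to a branch. If $\alpha,\beta,\gamma$ have the leaf sets $A,B,C$, the move has \emph{type} $(A,B,C)$ and \emph{middle branch} $B$. Its inverse has type $(C,B,A)$. It is a \emph{root move} if it is applied to the whole tree. The $2$-cells are squares, which say that independent moves commute, and the pentagons of bracketings of four ordered branches.

Until Section~\ref{min}, ``tree'' means a binary tree. Given a path $p$ in $\M(Y)$ and a tree $\delta$ on a set disjoint from $Y$, let $p\otimes\delta$ be the path obtained by multiplying each tree of $p$ by $\delta$. A factor on the empty set is omitted.

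Let $m=\max X$. The base tree is defined recursively by $o(X)=o(X\sm m)\,m$. The \emph{standard path} from $\tau$ to $o(X)$ applies moves $(m\alpha)\beta\to m(\alpha\beta)$ until the tree has the form $m\tau'$, and then follows the standard path of $\tau'$. These paths form a spanning tree, with respect to which we take values. For $U=Apq$ with $A\neq\emptyset$ and $\max A<p<q$, define
$$x_U=\val\bigl(e\otimes o(X\sm U)\bigr)\in\Gamma(X),\qquad e\colon\ (o(A)\,q)\,p\longrightarrow o(A)\,(q\,p).$$

\begin{prop}\label{main}
For every finite non-empty set of letters $X$ the following hold.
\begin{itemize}
\item[(a)] The elements $x_U$ and the relations {\rm(R1)--(R3)} give a presentation of $\Gamma(X)$.
\item[(b)] Let $Y\subseteq X$, let $\delta$ be a tree on $X\sm Y$, and let $p$ be a path in $\M(Y)$ whose value is represented by $w\in F(Y)$. Then $\val(p\otimes\delta)=\iota_Y^X(w)$.
\item[(c)] Every root move of type $(A,B,C)$ has the value $a(A,B,C)$.
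\end{itemize}
\end{prop}

This is clear for $|X|\leq 2$. We assume it for all sets of size at most $|X|$, where $|X|\geq 2$, and prove it for $Xm$, where $m>\max X$.

The following identities of words are immediate from the definitions. In them, $m$ exceeds all other letters and $j>\max AB$.
\begin{gather}
f_m(A,j)=x_{Ajm},\qquad f_m(A,Bj)=f_m(A,B)\,x_{ABjm}\,x_{Bjm}^{-1},\label{rec}\\
a(A,Bm,C)=f_m(AB,C)\;a(A,B,C)\;\iota_{BCm}^{ABCm}\bigl(f_m(B,C)\bigr)^{-1},\label{arec}\\
a(Am,B,C)=a(A,B,Cm)=a(A,B,C).\label{aout}
\end{gather}
Moreover, $a(A,B,C)=1$ if one of the sets is empty, so $a(A,m,C)=f_m(A,C)$. For $Y\subseteq X$, the substitutions $\iota_Y^X$, $\iota_Y^{Xm}$ and $\iota_{Ym}^{Xm}$ agree on $F(Y)$. In particular, the relations (R1)--(R3) for $Xm$ whose indexing sets avoid $m$ are exactly the relations for $X$.

\subsection{Adding a letter}
We say that $e\colon\tau\to\tau'$ \emph{carries} a loop $\lambda$ at $\tau$ to a loop $\lambda'$ at $\tau'$, and write $\lambda\rightsquigarrow\lambda'$, if $\lambda e=e\lambda'$.

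Let $H(X)$ be the groupoid obtained from the groupoid of edge paths of $\M(X)$ as follows. For each tree $\tau$ and each node $v$ of $\tau$, with children $A,C$, adjoin a loop $\phi(v)=\phi(A,C)=\phi(C,A)^{-1}$ at $\tau$. For each move $e\colon\tau\to\tau'$, of type $(A,B,C)$, impose the relations
\begin{itemize}
\item[($\rN$)] $\phi(v)\rightsquigarrow\phi(v)$, for each node $v$ outside the middle branch, other than the two changed by $e$;
\item[($\rM$)] ${}^{\phi(A,B)}\phi(v)\rightsquigarrow{}^{\phi(A,BC)}\phi(v)$, for each node $v$ of the middle branch;
\item[($\rC$)] $\phi(A,B)\,\phi(AB,C)\rightsquigarrow\phi(A,BC)\,\phi(B,C)$.
\end{itemize}
Relation ($\rC$) is the same for $e$ and $e^{-1}$. It asserts that the two expressions
\begin{equation}\label{tilde}
\tilde e=\phi(A,B)^{-1}\,e\,\phi(A,BC)=\phi(AB,C)\,e\,\phi(B,C)^{-1}
\end{equation}
agree. Relation ($\rM$) says that $\tilde e$ carries $\phi(v)$ to $\phi(v)$. Thus, given ($\rC$), the relations ($\rM$) for $e$ and for $e^{-1}$ are equivalent.

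\begin{lem}\label{add}
The vertex group of $H(X)$ is $\Gamma(Xm)$. Under this identification, values are preserved and the moves of $\M(Xm)$ correspond to the following morphisms. A move of type $(m,A,C)$ or $(C,A,m)$ is trivial, and a move of type $(A,m,C)$ is $\phi(A,C)$. Any other move gives a move $e$ when $m$ is deleted; it corresponds to $\tilde e$ if $m$ lies in its middle branch, and to $e$ otherwise.
\end{lem}

\begin{proof}
Deleting $m$ sends each cell of $\M(Xm)$ to a cell $\sigma$ of $\M(X)$. The cells over $\sigma$ form a connected graph $\Lambda_\sigma$. Its vertices are the branches of $\sigma$: multiplying a branch by $m$ gives a cell of dimension $\dim\sigma$. Its edges, which we call arcs, have dimension $\dim\sigma+1$. They come from inserting $m$ among the children $B_1,\ldots,B_r$ of a branch $T$, and for each $T$ they form a cycle $T,B_1,\ldots,B_r,T$.

If $\sigma$ is a $2$-cell, an arc is a $3$-cell. Two of its faces are the ends of the arc, and the others lie over $\partial\sigma$. So we need only one of the $2$-cells over $\sigma$. Take the one at the root; it gives the relation $\sigma$ of $\M(X)$.

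If $\sigma=\tau$ is a vertex, $\Lambda_\tau$ is a union of triangles. The arcs from children to parents form a spanning tree of $\Lambda_\tau$, and they belong to standard paths. Contract them. The remaining arc from $A$ to its sibling $C$ becomes $\phi(A,C)$.

Finally, let $\sigma$ be a move $e\colon\tau\to\tau'$ of type $(A,B,C)$, and put $T=ABC$. Each vertex $P$ of $\Lambda_e$ is a move $e_P$, and we identify the one at the root with $e$. An arc from $P$ to $Q$ gives the relation $\ell e_Q=e_P\ell'$, where $\ell$ and $\ell'$ are the paths in $\Lambda_\tau$ and $\Lambda_{\tau'}$ to which it degenerates. The arcs of triangles do not change, while the cycle $T,A,B,C,T$ degenerates to
$$T,\,AB,\,A,\,B,\,AB,\,C,\,T\qquad\text{and}\qquad T,\,A,\,BC,\,B,\,C,\,BC,\,T.$$
The arcs between parents and children therefore give $e_P=e$ for $P\not\subseteq B$, and $e_P=e_B$ for $P\subseteq B$. The arcs from $A$ to $B$ and from $B$ to $C$ give the two expressions \eqref{tilde} for $e_B$. The remaining arcs give ($\rN$) and ($\rM$).
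\end{proof}

In particular, for $U\subseteq X$ the element $x_U\in\Gamma(Xm)$ comes from $x_U\in\Gamma(X)$. For $|U|\geq2$ and $u=\max U$, let $\phi_U$ denote the loop $\phi(U\sm u,u)$ at the top node of a branch $o(U)$. Then $x_{Um}$ is the value of $\phi_U$ at $o(U)\,o(X\sm U)$.

The \emph{level} of $\phi(A,C)$, and of the relations ($\rN$) for this loop, is the set $AC$. The level of ($\rM$) and ($\rC$) is $ABC$. A relation of level $T$ involves only loops whose levels are subsets of $T$. Define $H_k$ like $H(X)$, using only the loops and relations with levels of size at most $k$. The vertex group of $H_1$ is $\Gamma(X)$, and $H_{|X|}=H(X)$.

\begin{lem}\label{words}
Let $W\subseteq T\subseteq X$ with $1\leq|W|\leq k$, and let $\delta,\delta'$ be trees on $T\sm W$ and $X\sm T$. Let $p$ be a morphism of $H(W)$ whose value is represented by $w\in F(Wm)$. Then, in $H_k$,
$$\val\bigl((p\otimes\delta)\otimes\delta'\bigr)=\iota_{Tm}^{Xm}\,\iota_{Wm}^{Tm}(w).$$
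\end{lem}

\begin{proof}
Multiplication by fixed trees sends relations of $H(W)$ to relations of $H_k$. By (b), it sends standard paths to paths of value $1$. So the left-hand side defines a homomorphism on $\Gamma(Wm)$, and it suffices to check the generators. For $x_U$ with $U\subseteq W$ this is (b).

Consider $x_{Um}$, and suppose first that $T=X$. By ($\rN$) and (b), the loop $\phi_U$ has the value $x_{Um}$ at $o(U)\gamma$ for every tree $\gamma$ on $X\sm U$. This settles the cases $U=W$ and $W=X$. Otherwise, apply ($\rN$) to the move $(o(U)\beta)\delta\to o(U)(\beta\delta)$, where $\beta$ is any tree on $W\sm U$. By (c), the value of $\phi_U$ at $(o(U)\beta)\delta$ is $x_{Um}$ conjugated by $a(U,W\sm U,X\sm W)$. The second factor in the definition of this word is the value of a loop inside the branch $X\sm U$, so it commutes with $x_{Um}$ by ($\rN$). The first factor is the conjugator in the definition of $\iota_{Wm}^{Xm}(x_{Um})$.

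For general $T$, repeat this computation inside the branch $T$. By (b) and the case just treated, every value that occurs in it is replaced by its image under $\iota_{Tm}^{Xm}$.
\end{proof}

\subsection{Eliminating generators}\label{elim}
Fix $T\subseteq X$ with $|T|=k\geq 2$, and put
$$D=X\sm T,\qquad j=\max T,\qquad \iota=\iota_{Tm}^{Xm}.$$
We simplify the generators and relations of level $T$ by Tietze transformations, working over $H_{k-1}$. Different sets of size $k$ can be treated independently.

\smallskip
\emph{The part of the tree outside $T$.}
A tree with a branch $\theta$ on $T$ has the form $(\cdots(\theta\delta_1)\cdots)\delta_r$. Call a move \emph{outer} if it keeps $\theta$ as a branch and its middle branch does not contain $\theta$. An outer move either takes place inside some $\delta_i$ or has the form $(\eta\delta)\delta'\leftrightarrow\eta(\delta\delta')$ with $\theta$ inside $\eta$.

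Choose a path $\pi$, independent of $\theta$, which first rebrackets the tree to $\theta(\delta_1(\delta_2\cdots))$ without changing the order of the factors, and then follows the standard path in the branch $D$. It consists of outer moves. Use ($\rN$) along $\pi$ to eliminate all loops of level $T$ except those at the trees $\theta\,o(D)$.

For an outer move $e$, the loop $\pi^{-1}e\pi'$ is homotopic to a loop inside the branch $D$. For moves of the first kind this follows from the squares. For moves of the second kind it holds because the bracketings of an ordered list of branches lie in one associahedron. Hence the relations ($\rN$) for outer moves say precisely that
\begin{equation}\label{K}
\text{the values of the remaining loops of level $T$ commute with }\iota_D^X(\Gamma(D)).
\end{equation}
All other relations of level $T$ belong to moves inside $\theta$. The path $\pi$ commutes with these moves and carries the loop at each node of $\theta$ to the loop at the same node. So these relations are needed only at the trees $\theta\,o(D)$. From now on we omit the factor $o(D)$, and ``root'' refers to $\theta$.

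\smallskip
\emph{The shapes of the branches.}
Next, use ($\rN$) along the standard paths in the two branches of $\theta$. These paths have value $1$. So all root loops $\phi(A,C)$ with given $A$ and $C$ acquire the same value $\Phi(A,C)$. What remains of ($\rN$) is, for each non-empty $A\subsetneq T$, the condition
\begin{itemize}
\item[] $\rN(A)$: \quad $\Phi(A,T\sm A)$ commutes with the values of the loops of $\M(A)$ performed in the branch $A$.
\end{itemize}
By (b), (c) and Lemma~\ref{words}, the relations ($\rC$) for the root moves of type $(A,B,C)$ become a single equation $\rC(A,B,C)$:
$$\iota\bigl(\iota_{ABm}^{Tm}f_m(A,B)\bigr)\;\Phi(AB,C)\;\iota\bigl(a(A,B,C)\bigr)
=\iota\bigl(a(A,B,C)\bigr)\;\Phi(A,BC)\;\iota\bigl(\iota_{BCm}^{Tm}f_m(B,C)\bigr).$$
Write $\rM(A,B,C)$ for the set of all relations ($\rM$) for root moves of this type. Write $\rM_0(A,U)$ for the single relation in $\rM(A,U,T\sm AU)$ that concerns the loop $\phi_U$. By Lemma~\ref{words}, it does not depend on the shapes of the two other branches.

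\smallskip
\emph{The last generator.}
We have $\Phi(T\sm j,j)=x_{Tm}$. If $T=ABj$, then $a(A,B,j)=1$ and $\iota_{ABm}^{Tm}$ is the inclusion. By \eqref{rec}, the equation $\rC(A,B,j)$ thus reads $\Phi(A,Bj)=\iota f_m(A,Bj)$. These equations eliminate all generators of level $T$ except $x_{Tm}$, and leave us with
\begin{equation}\label{Phi}
\Phi(A,C)=\iota f_m(A,C)\qquad\text{whenever } T=AC.
\end{equation}

\subsection{Relations}

\begin{lem}\label{translate}
After the eliminations of Section~\ref{elim}:
\begin{itemize}
\item[(1)] the relations {\rm(R1)} with $U=Tm$ are equivalent to \eqref{K};
\item[(2)] the relation {\rm(R2)} with $i=m$ and $UV=T$ says that $\Phi(U,T\sm U)$ commutes with the loop $x_U\in\Gamma(U)$ performed in the branch $U$;
\item[(3)] the relation {\rm(R2)} for $Um,V,i$ with $UVi=T$ is equivalent to $\rM_0(i,U)$;
\item[(4)] the relation {\rm(R3)} with $Apq=T$ and $r=m$ is $\rC(A,q,p)$.
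\end{itemize}
\end{lem}

\begin{proof}
(1) These relations say that $x_{Tm}$ commutes with $\iota_D^X(\Gamma(D))$. Each $\Phi(A,C)$ is a product of $x_{Tm}^{\pm1}$ and values of loops of lower level inside $\theta$. The latter commute with $\iota_D^X(\Gamma(D))$ in $H_{k-1}$.

(2) This follows from $a(V,U,m)=1$ and \eqref{Phi}.

(3) Let $y_0,y_1,y_2$ be the values of $\phi_U$ at the trees $U(Vi)$, $(UV)i$ and $(Ui)V$. Then $y_0=\iota x_{Um}$. Since $i>\max V$, we have $a(U,V,i)=1$; also $a(U,i,V)=f_i(U,V)$. So ($\rN$) in $H_{k-1}$ gives $y_1=y_0$ and $y_2={}^{\iota f_i(U,V)}y_0$. Let $e$ be the move of type $(V,U,i)$. The relation $\rM_0(i,U)$ says that $y_1={}^zy_2$, where
$$z=\val\bigl(\phi(VU,i)\,e\,\phi(U,i)^{-1}\bigr)=\iota\, a(V,Um,i)$$
by \eqref{arec}, \eqref{Phi} and Lemma~\ref{words}. As $f_i(U,V)=f_i(Um,V)$, this is (R2).

(4) We have $a(A,q,p)=x_{Apq}$, $f_m(A,q)=x_{Aqm}$ and $f_m(q,p)=x_{pqm}^{-1}$. By \eqref{rec},
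$$f_m(Aq,p)=x_{Aqm}\,x_{Tm}^{-1}\,x_{Apm},\qquad f_m(A,pq)=x_{Apm}\,x_{Tm}\,x_{pqm}^{-1}.$$
Substituting these into $\rC(A,q,p)$ gives (R3).
\end{proof}

We must show that the relations of Lemma~\ref{translate} imply all the others of level $T$. In the next lemma, no relation of level $T$ is assumed beyond those named.

\begin{lem}\label{deduce}
All the sets below are non-empty.
\begin{itemize}
\item[(i)] Assume $\rC(A,B,C)$. Let $\lambda$ be a loop of $\M(A)$ or $\M(B)$, performed in that branch. Then $\lambda$ commutes with the root loop at $(AB)C$ if and only if it commutes with the root loop at $A(BC)$.
\item[(ii)] Assume $\rN(T\sm A)$. Then $\rM(A,B,C)$ holds if and only if $\rM_0(A,U)$ holds for all $U\subseteq B$ with $|U|\geq2$.
\item[(iii)] Let $T=ABCE$. Assume $\rM(A,BC,E)$, and assume $(\rN)$ for the root loop along the moves $((AB)C)E\to(A(BC))E$ and $A((BC)E)\to A(B(CE))$. Then any two of
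$$\rC(AB,C,E),\qquad \rC(A,BC,E),\qquad \rC(A,B,CE)$$
imply the third.
\end{itemize}
\end{lem}

\begin{proof}
(i) The move carries $\lambda$ to $\lambda$. By ($\rN$) in $H_{k-1}$, the loop $\lambda$ commutes with the factors $\phi(A,B)$ and $\phi(B,C)$ of ($\rC$). The other two factors are the root loops.

(ii) Let $e$ be a root move of type $(A,B,C)$. Perform $\lambda\in\Gamma(Bm)$ in the middle branch. The values of
$${}^{\phi(A,B)}\lambda\qquad\text{and}\qquad e\;{}^{\phi(A,BC)}\lambda\;e^{-1}$$
define two homomorphisms on $\Gamma(Bm)$, which do not depend on the shapes of the branches. They agree on $\Gamma(B)$, by $\rN(T\sm A)$ and the relations of $H_{k-1}$. So $\rM(A,B,C)$ says that they coincide. By (a) for $Bm$, this happens exactly when they agree on every $x_{Um}$ with $U\subseteq B$.

For $U=B$, agreement on $x_{Um}$ is $\rM_0(A,U)$. Otherwise write $B=UB'$ and consider the pentagon on $A,U,B',C$. At each vertex take the loop ${}^{\phi(A,S)}\phi_U$, where $S$ is the sibling of $A$. Relations of lower level carry these loops to one another along the sides of types $(AU,B',C)$ and $(A,U,B')$. Together with $\rN(T\sm A)$, they also do so along the side of type $(U,B',C)$. Since the pentagon commutes, the loop is carried along $(A,UB',C)$ if and only if it is carried along $(A,U,B'C)$. The latter condition is $\rM_0(A,U)$.

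(iii) At each vertex of the pentagon on $A,B,C,E$, multiply the loops at the three nodes of the bracketing from left to right:
$$\begin{array}{ll}
((AB)C)E: & \phi(A,B)\,\phi(AB,C)\,\phi(ABC,E),\\
(A(BC))E: & \phi(A,BC)\,\phi(B,C)\,\phi(ABC,E),\\
A((BC)E): & \phi(A,BCE)\,\phi(B,C)\,\phi(BC,E),\\
A(B(CE)): & \phi(A,BCE)\,\phi(B,CE)\,\phi(C,E),\\
(AB)(CE): & \phi(A,B)\,\phi(AB,CE)\,\phi(C,E).
\end{array}$$
The first product is carried to the second, and the third to the fourth, by ($\rC$) of lower level and the assumed relations ($\rN$). By ($\rN$) of lower level, the first is carried to the fifth exactly when $\rC(AB,C,E)$ holds, and the fifth to the fourth exactly when $\rC(A,B,CE)$ holds. Write the second product as ${}^{\phi(A,BC)}\phi(B,C)\cdot\phi(A,BC)\phi(ABC,E)$, and the third similarly. By $\rM(A,BC,E)$, the second is carried to the third exactly when $\rC(A,BC,E)$ holds. If a loop is carried along four sides of the pentagon, it is carried along the fifth.
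\end{proof}

\begin{lem}\label{enough}
The relations of Lemma~\ref{translate} imply all the relations of level $T$.
\end{lem}

\begin{proof}
We already have \eqref{K}. The equations $\rC(A,B,j)$, and hence $\rC(j,B,A)$, hold by construction. Below, (2)--(4) refer to Lemma~\ref{translate} and (i)--(iii) to Lemma~\ref{deduce}.

\smallskip
\emph{Step 1: $\rN(T\sm j)$ holds.} It suffices to check the generators $x_U$ of $\Gamma(T\sm j)$. For $U=T\sm j$ use (2). Otherwise use (2) and apply (i) to the type $(U,T\sm Uj,j)$.

\smallskip
\emph{Step 2: $\rC(A,B,C)$ holds whenever $j\notin B$.} By (3), $\rM_0(j,U)$ holds for all $U\subsetneq T\sm j$. By Step~1 and (ii), all $\rM(j,B,C)$ hold. Now apply (iii) with $A=j$. The move of type $(j,B,C)$ has value $1$, so ($\rN$) holds along it. Along the other move, ($\rN$) holds by Step~1. Thus $\rC(j,BC,E)$ and $\rC(j,B,CE)$ give $\rC(jB,C,E)$. Reversing the moves gives the remaining cases.

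\smallskip
\emph{Step 3: $\rN(A)$ holds for all $A$.} Take a generator $x_U$ of $\Gamma(A)$. If $U=A$, use (2). If $U\neq A$ and $j\notin A\sm U$, use (2) and apply (i) to $(U,A\sm U,T\sm A)$, as Step~2 allows. If $j\in A\sm U$, then $x_U$ is a loop in the branch $A\sm j$. In this case use Step~1 and apply (i) to $(T\sm A,A\sm j,j)$.

From now on, the assumptions about ($\rN$) in (ii) and (iii) always hold.

\smallskip
\emph{Step 4: for each $i\in T$, both $\rC(A,B,C)$ and $\rM(A,B,C)$ hold whenever $i\notin B$.} We use descending induction on $i$.

Let $U\subsetneq T\sm i$ with $|U|\geq 2$. If $i=\max(T\sm U)$, then $\rM_0(i,U)$ holds by (3). Otherwise it holds by induction. By (ii), all $\rM(i,B,C)$ hold.

Next consider $\rC(i,B,C)$. If $j\notin B$, it holds by Step~2. If $B=\{j\}$, it holds by (4) when $i$ is the second largest letter of $T$, and by induction otherwise. If $B=jB'$ with $B'\neq\emptyset$, then (iii) deduces it from $\rC(ij,B',C)$ and $\rC(i,j,B'C)$, which we already have.

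Now (iii) deduces $\rC(iA,B,C)$ from $\rC(i,AB,C)$ and $\rC(i,A,BC)$. So ($\rC$) holds for all root moves with $i$ outside the middle branch. For these moves, ($\rM$) is therefore unaffected by reversal, and it remains to prove $\rM(A,B,C)$ when $i\in C$. We know $\rM(A,T\sm Ai,i)$, by reversal. Since $B\subseteq T\sm Ai$, two applications of (ii) give $\rM(A,B,C)$.

\smallskip
Every root move has a letter outside its middle branch, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By Lemmas~\ref{translate} and~\ref{enough}, passing from $H_{k-1}$ to $H_k$ adds, for each $T$ of size $k$, the generator $x_{Tm}$ and the relations of Lemma~\ref{translate}. As $T$ varies, these are all the generators and relations for $Xm$ whose indexing sets contain $m$. With Lemma~\ref{add}, this proves (a).

Statement (b) follows from Lemma~\ref{words} if $m\in Y$, and from Lemma~\ref{add} and (b) for $X$ if $m\notin Y$.

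For (c), use Lemma~\ref{add}. If $m$ is outside the middle branch, the claim follows from \eqref{aout}. If the middle branch is the leaf $m$, it is \eqref{Phi}. Otherwise, compare the second expression in \eqref{tilde} with \eqref{arec}, using \eqref{Phi}.
\end{proof}

\subsection{Minimality}\label{min}
A \emph{weighted forest} on $X$ is a family of subsets of $X$, pairwise nested or disjoint, with an integer $1\leq d_S\leq k_S-2$ for each member $S$. Here $k_S$ counts the maximal members properly contained in $S$, together with the letters of $S$ that lie in none of them. The \emph{degree} of the forest is $\sum d_S$.

By \cite[Section~5]{EHKR}, $\dim H_d(\M(X),\Z/2)$ equals the Betti number $b_{2d}$ of the complex moduli space. By \cite{Y}, this is the number of weighted forests of degree $d$.

\begin{proof}[Proof of Theorem~\ref{cactus}]
The presentation is Proposition~\ref{main}(a). A weighted forest of degree $1$ is a subset with at least three letters. A weighted forest of degree $2$ is one of the following: two disjoint such subsets; a pair $U\subset Y$ with $|U|\geq3$ and $|Y\sm U|\geq2$; or one subset with at least four letters. These index (R1), (R2) and (R3), respectively.

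Since $\M(X)$ is aspherical, the numbers of generators and relations equal the dimensions of $H_1(\Gamma_{n+1},\Z/2)$ and $H_2(\Gamma_{n+1},\Z/2)$. These dimensions are lower bounds, because any presentation complex is the $2$-skeleton of a classifying space.
\end{proof}

For Theorem~\ref{cells} we use Forman's theorem \cite{Fo}: a finite regular cell complex with an acyclic matching is homotopy equivalent to a complex with one cell of the same dimension for each unmatched cell. Our matching was suggested by the quadratic Gr\"obner bases for the operads related to these moduli spaces; compare \cite{Do}.

\begin{proof}[Proof of Theorem~\ref{cells}]
Trees are now arbitrary cells of $\M(X)$. Compare disjoint branches by their least letters. In the \emph{normal drawing} of a tree, the smallest child of every node precedes the second smallest. The \emph{key} of a node is the least letter of its second smallest child; distinct nodes have distinct keys. Let $\beta_b$ be the maximal branch with least letter $b$. Let $L$ be the set of letters $b$ for which $\beta_b$ has a smaller sibling on its left in the normal drawing.

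Call $b$ \emph{free} if it lies in $L$ and is not a key. Call it \emph{bound} if it is the key of a binary node which has a parent with a smaller key.

\smallskip
\emph{The matching.} Let $b$ be the largest letter which is free or bound, if there is one. Suppose that $b$ is free. The left neighbour of $\beta_b$ is then smaller than $\beta_b$, since otherwise its least letter would be a larger free letter. Bracket these two branches together. The parent keeps its key, which is less than $b$, and $b$ becomes bound. Conversely, if $b$ is bound, erase the node with key $b$; then $b$ becomes free. These operations are mutually inverse. They preserve the normality of the drawing, the set $L$, and the status of every letter greater than $b$. So they define a matching.

\smallskip
\emph{Acyclicity.} Suppose that there is a cycle of steps $\tau\to\tau^+\to\tau'$. Here $\tau^+$ is matched with $\tau$ and has an extra node $v$ with key $b$, and $\tau'\neq\tau$ is a cell having $\tau^+$ as a facet. Thus $\tau'$ is obtained by merging some node $v'$ of $\tau^+$ with its parent.

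Order words as follows. Take the least $c$ for which their subwords on the letters $\leq c$ differ. The larger word is the one in whose subword $c$ stands further right. Among the drawings of a tree, the normal one has the largest word: consider the least key of a node drawn in the other direction. The word of any drawing of $\tau'$ is the word of a drawing of $\tau^+$. So the normal word never increases, and it is constant on the cycle. Hence $v'\neq v$, and the normal drawing of $\tau'$ is obtained by simply erasing the brackets of $v'$. Erasing brackets can only enlarge $L$, so $L$ is constant too.

Merging $v'$ with its parent destroys the larger of their two keys; call it $b'$. If $b'<b$, all letters $\geq b$ keep their status. Then $\tau'$ is matched by erasing a node, and the cycle cannot continue. If $b'>b$, the sum of the keys of $\tau'$ is less than that of $\tau$. If $b'=b$, then $v'$ is a child of $v$. In this case the sums of the keys agree, and the sum of the sizes of the branches is greater for $\tau'$ than for $\tau$. So no cycle exists.

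\smallskip
\emph{The unmatched cells.} A tree is unmatched exactly when two conditions hold. First, the children $\gamma_1<\cdots<\gamma_r$ of every node are drawn in the order $\gamma_r\cdots\gamma_3\gamma_1\gamma_2$. Second, every binary node other than the root has a parent with a larger key. Such a binary node is the smallest child of its parent.

Merge all these binary nodes into their parents, and discard the root if it was originally binary. Give each remaining node $S$ the weight $d_S$, where $d_S-1$ nodes were merged into it. The result is a weighted forest. To recover the tree, multiply the $d_S$ smallest children of each $S$ successively in increasing order, do the same with the components of the forest (isolated letters included), and order the children as above. So the unmatched cells are in bijection with the weighted forests.

Their total number is therefore $\sum_d\dim H_d(\M(X),\Z/2)$. There are at least $\dim H_d(\M(X),\Z/2)$ of them in each dimension $d$, so equality holds for every $d$.
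\end{proof}

\end{document}
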